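\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
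\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sVec}{\mathbf{sVect}}
\newcommand{\AutLR}{\operatorname{Aut}_{\mathrm{LR}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mext}{Mext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\title{Obstructions to lifting fermionic symmetries\\ are exactly the nilpotent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cE$ be a minimal nondegenerate extension of a slightly degenerate braided fusion category $\cC$. Luo and Tian showed that the group $\AutLR(\cE)$ of locality-respecting symmetries is a central extension of $\AutLR(\cC)$ by the group $\Z/2$ generated by fermion attachment. We prove that this extension does not depend on $\cE$ and that fermion attachment is never a square, so that every symmetry has a lift of the same order. There is no other universal constraint: a class in $H^2(G;\Z/2)$ is the lifting obstruction of some homomorphism $G\to\AutLR(\cC)$ if and only if it is nilpotent. All such classes are realized by toric codes stacked with one Ising category. In particular, the extension need not split. We then remove the hypothesis of slight degeneracy and classify the possible kernels and central extensions for every M\"uger center. No unitary or pivotal structure is assumed.
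\end{abstract}

\section{Introduction}\label{sec:intro}

The anyons of a fermionic topological order in $2+1$ dimensions form a braided fusion category $\cC$ that is \emph{slightly degenerate}: its only nontrivial transparent simple object is the local fermion $\psi$. When fermion parity is gauged, vortices are adjoined, and $\cC$ is enlarged to a \emph{minimal nondegenerate extension} $\cE$. Such an extension always exists~\cite{JFR}. On both categories, the relevant symmetries are the \emph{locality-respecting} (LR) braided autoequivalences~\cite{ABK,BB}. Confirming a conjecture of Bulmash and Barkeshli~\cite{BB}, Luo and Tian~\cite{LT} proved that restriction gives a central extension
\begin{equation}\label{eq:LT}
1\longrightarrow\Z/2\longrightarrow\AutLR(\cE)\xrightarrow{\;r\;}\AutLR(\cC)\longrightarrow1.
\end{equation}
Its kernel is generated by the class $[\alpha_\psi]$ of \emph{fermion attachment}, which tensors every vortex with $\psi$.

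This settles how many lifts a single symmetry has. Whether a group of symmetries lifts depends on the class $o(\cC)\in H^2(\AutLR(\cC);\Z/2)$ of~\eqref{eq:LT}: a homomorphism $\rho\colon G\to\AutLR(\cC)$ lifts to $\AutLR(\cE)$ exactly when $\rho^*o(\cC)=0$. This obstruction is the second layer of the anomaly cascade of~\cite[\S VI]{BB}, and a version for categorical actions appears in~\cite{GV} and~\cite[\S3]{JF}. The result of~\cite{LT} identifies its coefficient group but does not restrict its value. For time reversal, a nonzero value occurs already for $G=\Z/2$, in the semion-fermion theory~\cite{BB}.

We determine all values that the obstruction takes for complex-linear symmetries. We then solve the same problem for an arbitrary M\"uger center, where even the kernel of $r$ varies with $\cC$.

\subsection{Main results}

Let $\cT$ be the toric code and $\cI$ a unitary Ising category, and put $\cC_n=\sVec\boxtimes\cT^{\boxtimes(n-1)}\boxtimes\cI$.

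\begin{mainthm}
\leavevmode
\begin{enumerate}
\item For every slightly degenerate braided fusion category $\cC$, the class $o(\cC)$ is independent of $\cE$. Fermion attachment is not a square in $\AutLR(\cE)$, and every element of $\AutLR(\cC)$ has a lift of the same order.
\item For a finite group $G$ and $x\in H^2(G;\Z/2)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $x=\rho^*o(\cC)$ for some slightly degenerate $\cC$ and some $\rho\colon G\to\AutLR(\cC)$.
\item[(ii)] $x$ vanishes on every subgroup of order two.
\item[(iii)] $x$ is nilpotent in the ring $H^*(G;\Z/2)$.
\item[(iv)] $x=\rho^*o(\cC_n)$ for some $n$ and some injective $\rho\colon G\to\AutLR(\cC_n)$.
\end{enumerate}
\item The sequence~\eqref{eq:LT} does not split for $\cC_n$ when $n\ge3$.
\end{enumerate}
\end{mainthm}

In the other direction, \eqref{eq:LT} splits if the rank of $\cC$ is not divisible by four, or if $\sqrt2$ is not in the field generated by the dimensions of the objects of $\cC$ (Proposition~\ref{prop:split}).

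Now let $\cA$ be any symmetric fusion category. By Deligne's theorem, $\cA=\Rep(H,t)$, where $H$ is a finite group and the central element $t$, with $t^2=1$, acts as the parity. If $\cC$ has M\"uger center $\cA$, a minimal nondegenerate extension is a nondegenerate $\cE\supset\cC$ in which the centralizer of $\cC$ is $\cA$. An LR autoequivalence of $\cC$ or $\cE$ is a braided autoequivalence with a monoidal trivialization on $\cA$. We write $\Mext(\cA)$ for the abelian group of minimal nondegenerate extensions of $\cA$~\cite{LKW}, and $\Pic(\cA)$ for the group of Morita classes of Azumaya algebras in $\cA$.

A class in $\Pic(\cA)$ is \emph{even} if it is represented by $\End(W)$ for a projective representation $W$ of $H$, and \emph{odd} otherwise. It is \emph{strictly even} if, in addition, the operators of $H$ on $W$ commute with the operator of $t$.

\begin{theorem}\label{thm:general}
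Let $\cA$ be a symmetric fusion category.
\begin{enumerate}
\item Let $\cC$ be a braided fusion category with M\"uger center $\cA$, and let $\cE$ be a minimal nondegenerate extension. There is an exact sequence
\begin{equation}\label{eq:general}
\Pic(\cA)\xrightarrow{\;j\;}\AutLR(\cE)\xrightarrow{\;r\;}\AutLR(\cC)\xrightarrow{\;\delta\;}\Mext(\cA).
\end{equation}
There is an isomorphism $\AutLR(\cE)\cong\Pic(\cC)$ under which $j$ and $r$ do not depend on $\cE$.
\item The homomorphism $j$ has the following properties:
\begin{enumerate}
\item[(a)] its image is central;
\item[(b)] every class in its kernel is strictly even;
\item[(c)] it sends no odd class to a square.
\end{enumerate}
\item Conversely, let $\Gamma$ be a finite group and $\kappa\colon\Pic(\cA)\to\Gamma$ a homomorphism with properties (a)--(c). Then there are unitary categories $\cC\subset\cE$ as in (1) and an injective homomorphism $\Theta\colon\Gamma\to\AutLR(\cE)$ with $\Theta\kappa=j$.
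\end{enumerate}
\end{theorem}

For $\cA=\sVec$, the sequence~\eqref{eq:general} reduces to~\eqref{eq:LT} (Remark~\ref{rem:delta}). In (3), ``injective'' cannot be replaced by ``bijective'', even for $\cA=\sVec$ (Remark~\ref{rem:M22}).

Part (1) of Theorem~\ref{thm:general} is preparatory and is close to known results. It combines the torsor theorem of Lan, Kong and Wen~\cite{LKW} with a relative form of the descriptions of Picard groups in~\cite{ENO,DN}; compare~\cite{Nik} for $\cC=\cA$. The main contribution is the classification in (2) and (3), together with its fermionic case. The closest realization theorem we know is that of Johnson-Freyd, Ostrik and Yu~\cite{JOY} for a different obstruction, in degree four, where every class occurs.

\subsection{Idea of the proof and organization of the paper}

The constraint comes from a fixed-point statement: \emph{every symmetry fixes some vortex up to the fermion}. The $S$-matrix converts the number of fixed vortex orbits into a signed count of the anyons $b$ that the symmetry sends to $b$ or to $b\otimes\psi$. The second case would change the sign of the spin of $b$, so it does not occur, and the vacuum makes the count positive. Each vortex orbit determines a two-element set, whose elements are exchanged by fermion attachment. The square of a symmetry fixing the orbit fixes both elements, so it is not fermion attachment.

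For the converse, we show that $\cT^{\boxtimes n}\boxtimes\cI$ has symmetry group $\Symp_{2n}(\FF_2)$ and that fermion attachment is a transvection. A central involution of a finite group that is not a square acts as a transvection in a suitable symplectic representation. For a general M\"uger center, we add a gauge theory whose gauge group is a finite quotient of a free product. This accounts for the even classes.

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:LR} proves Theorem~\ref{thm:general}(1). Sections~\ref{sec:vortex} and~\ref{sec:transvection} contain the fixed-point statement and the symplectic examples. Section~\ref{sec:proof} proves the Main Theorem and the splitting criteria. Section~\ref{sec:general} completes the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:physics} discusses the physical meaning.

\section{Conventions and preliminaries}\label{sec:prelim}

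All categories and functors are $\CC$-linear. We follow~\cite{EGNO}, suppress associators and unitors, and write $c$ for the braiding. The centralizer of a fusion subcategory $\cD$ is denoted by $\cD'$. In a nondegenerate category, $\cD''=\cD$. A \emph{fermion} is an invertible object $f$ with $f\otimes f\cong\one$ and $c_{f,f}=-\id$.

\subsection{Azumaya algebras}

Let $B$ be a nonzero separable algebra, with multiplication $m$, in a braided fusion category $\cB$. We write $\cB_B$ for the module category of right $B$-modules. There are two tensor functors $I_B^\pm$ from $\cB$ to $B$-bimodules. Both send $X$ to the free right module $X\otimes B$, and the left actions are
\[
(\id_X\otimes m)(c_{B,X}\otimes\id_B)\ \text{ for }I_B^+,\qquad
(\id_X\otimes m)(c_{X,B}^{-1}\otimes\id_B)\ \text{ for }I_B^-.
\]
The algebra $B$ is \emph{Azumaya} if both functors are equivalences. We recall the basic properties from~\cite{VOZ} and~\cite[\S3]{DN}.

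The Azumaya condition is equivalent to invertibility of $\cB_B$. It is also equivalent to invertibility of the canonical maps $B\otimes B^{\mathrm{op}}\to B\otimes B^*$ and $B^{\mathrm{op}}\otimes B\to{}^*B\otimes B$. Hence it is preserved by braided tensor functors, and it can be tested in any fusion subcategory containing $B$. The Morita classes of Azumaya algebras form a group $\Pic(\cB)$, where $B\otimes B'$ is made into an algebra using $c_{B',B}$. The class $[B]$ is trivial if and only if $B\cong X\otimes X^*$ as algebras for some object $X$.

An Azumaya algebra defines a braided autoequivalence $\partial_B$ through a monoidal isomorphism $\theta\colon I_B^-\Rightarrow I_B^+\partial_B$. Composing $\theta_X$ with the unit of $B$ gives $\nu^B_X\colon X\to\partial_B(X)\otimes B$, which determines $\theta_X$. For a product of algebras one may take
\begin{equation}\label{eq:product}
\partial_{B\otimes B'}=\partial_B\partial_{B'},\qquad
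\nu_X^{B\otimes B'}=(\nu^B_{\partial_{B'}(X)}\otimes\id_{B'})\,\nu_X^{B'}.
\end{equation}
When bimodules are identified with module endofunctors of $\cB_B$, the bimodule $I_B^\pm(X)$ becomes the functor $X\otimes-$, with module structure given by the braiding or its inverse. Thus $\partial_B$ depends only on the module category $\cB_B$.

\begin{fact}[Etingof--Nikshych--Ostrik, {\cite[Thm.~1.1 and \S5.4]{ENO}}]\label{fact:ENO}
Let $\cE$ be nondegenerate. Every braided autoequivalence of $\cE$ is isomorphic to some $\partial_B$. Every monoidal isomorphism $\partial_B\Rightarrow\partial_{B'}$ is induced by an equivalence of module categories $\cE_B\simeq\cE_{B'}$.
\end{fact}

\subsection{Symmetric categories}\label{subsec:symmetric}

For a fermion $f$, let $\Cl_f=\one\oplus f$ be the Clifford algebra on one odd generator in $\langle f\rangle\simeq\sVec$. Its class generates $\Pic(\sVec)\cong\Z/2$.

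The fibre functor of $\cA=\Rep(H,t)$ induces a homomorphism $\Pic(\cA)\to\Pic(\sVec)$. The classes in its kernel are those of matrix algebras with an $H$-action, that is, the even classes. Two algebras $\End(W)$ and $\End(W')$ are Morita equivalent in $\cA$ exactly when the cocycles of $W$ and $W'$ are cohomologous. So there is a bijection
\begin{equation}\label{eq:even}
\{\text{even classes in }\Pic(\Rep(H,t))\}\longrightarrow H^2(H;\CC^\times),
\end{equation}
natural in the pair $(H,t)$; see~\cite{Car}. A cocycle $\omega$ gives a strictly even class exactly when the character $h\mapsto\omega(t,h)/\omega(h,t)$ is trivial. The bijection~\eqref{eq:even} need not be multiplicative. It is multiplicative on strictly even classes, because tensor products of even operators involve no signs.

\section{Locality-respecting autoequivalences}\label{sec:LR}

\begin{definition}
Let $\cD$ be a fusion subcategory of a braided fusion category $\cB$. A \emph{marking} of a braided autoequivalence $F$ of $\cB$ is a monoidal isomorphism $\varphi\colon F|_\cD\Rightarrow\Id_\cD$. Pairs $(F,\varphi)$, up to monoidal isomorphisms that respect the markings, form a group $\Aut(\cB;\cD)$, with product $[F,\varphi][F',\varphi']=[FF',\varphi\circ F(\varphi')]$. If $\cC$ has M\"uger center $\cA$ and $\cB$ is $\cC$ or a minimal nondegenerate extension of it, we put $\AutLR(\cB)=\Aut(\cB;\cA)$.
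\end{definition}

For $\cA=\sVec$ this agrees with the definition of Luo and Tian, by~\cite[Rem.~3.2]{LT}. An LR autoequivalence of $\cE$ preserves $\cA'=\cC$, so the restriction map $r$ is defined.

Let $B\in\cD'$ be Azumaya. The functors $I_B^\pm$ coincide on $\cD$. Hence $\partial_B$ has a unique marking $\varphi_B$ such that $I_B^+(\varphi_{B,d})\,\theta_d=\id$ for all $d\in\cD$. By transport of structure,
\begin{equation}\label{eq:conj}
[F,\varphi]\,[\partial_B,\varphi_B]\,[F,\varphi]^{-1}=[\partial_{F(B)},\varphi_{F(B)}]
\qquad\text{for }[F,\varphi]\in\Aut(\cB;\cD).
\end{equation}
The following proposition is due to Davydov and Nikshych~\cite{DN} in the case of a braided category inside its Drinfeld center.

\begin{proposition}\label{prop:picard}
Let $\cD$ be a fusion subcategory of a nondegenerate category $\cE$. Then $[B]\mapsto[\partial_B,\varphi_B]$ is an isomorphism $\Pic(\cD')\to\Aut(\cE;\cD)$.
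\end{proposition}

\begin{proof}
Let $B$ be any Azumaya algebra in $\cE$, and let $\varphi$ be any marking of $\partial_B$. For $d\in\cD$ put
\[
\theta'_d=I_B^+(\varphi_d)\,\theta_d\colon I_B^-(d)\to I_B^+(d),\qquad
\nu'_d=(\varphi_d\otimes\id_B)\,\nu_d^B.
\]
Let $M\in\cE_B$, with action $a_M$. The maps $c_{d,M}^{-1}$ and $c_{M,d}$, followed by $a_M$, identify $M\otimes_BI_B^-(d)$ and $M\otimes_BI_B^+(d)$ with $d\otimes M$. So $\id_M\otimes_B\theta'_d$ becomes a $B$-linear automorphism $\mu_{d,M}$ of $d\otimes M$, natural in $d$ and $M$. We have $\mu_{d,B}=\theta'_d$, so $\mu$ determines $\varphi$. An equivalence of module categories induces an isomorphism of marked autoequivalences exactly when it intertwines the maps $\mu$. Explicitly,
\begin{equation}\label{eq:beta}
\beta_{M,d}:=\mu_{d,M}\,c_{d,M}^{-1}=(\id_d\otimes a_M)(c_{M,d}\otimes\id_B)(\id_M\otimes\nu'_d).
\end{equation}
Let $\cM(B,\varphi)\subset\cE_B$ be the full subcategory of modules $M$ with $\mu_{d,M}=\id$ for all $d\in\cD$.

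Suppose that $B\in\cD'$ and $\varphi=\varphi_B$. By~\eqref{eq:beta}, $\mu_{d,M}$ is the monodromy $c_{M,d}c_{d,M}$, so $\cM(B,\varphi_B)=\cD'_B$. Tensoring with a bimodule in $\cD'$ preserves this monodromy, so the map in the statement is well defined. It is a homomorphism by~\eqref{eq:product}. If $[\partial_B,\varphi_B]=1$, then Fact~\ref{fact:ENO} gives an equivalence $\cE_B\simeq\cE$ that intertwines the maps $\mu$. It restricts to an equivalence of $\cD'$-module categories $\cD'_B\simeq\cD'$. This proves injectivity.

For surjectivity, by Fact~\ref{fact:ENO} it suffices to treat a pair $(\partial_B,\varphi)$ with $B\in\cE$. We first show that $\cM(B,\varphi)\ne0$. Monoidality of $\theta'$ reads
\[
\nu'_{d\otimes d'}=(\id_{d\otimes d'}\otimes m)(\id_d\otimes c_{B,d'}\otimes\id_B)(\nu'_d\otimes\nu'_{d'}).
\]
Together with~\eqref{eq:beta} and the hexagon axioms, this gives
\begin{equation}\label{eq:half}
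\begin{aligned}
\beta_{M,d\otimes d'}&=(\id_d\otimes\beta_{M,d'})(\beta_{M,d}\otimes\id_{d'}),\\
\beta_{X\otimes M,d}&=(c_{X,d}\otimes\id_M)(\id_X\otimes\beta_{M,d})\qquad(X\in\cE).
\end{aligned}
\end{equation}
Thus $(M,\beta_M)$ belongs to the fusion category $\cZ_\cD(\cE)$ of objects of $\cE$ with a half-braiding against $\cD$. The forgetful functor $\cZ(\cE)\to\cZ_\cD(\cE)$ is dual to an inclusion of fusion categories, so every object is a summand of an object in its image~\cite[Prop.~5.3]{ENO05}. Moreover, $\cZ(\cE)\simeq\cE\boxtimes\cE^{\mathrm{rev}}$. Hence there are $X,Y\in\cE$ and a nonzero morphism
\[
(X,c_{X,-})\otimes(Y,c_{-,Y}^{-1})\longrightarrow(B,\beta_B).
\]
By duality and the second line of~\eqref{eq:half}, we obtain a nonzero morphism $g\colon(Y,c_{-,Y}^{-1})\to(N,\beta_N)$, where $N={}^*X\otimes B$. Its compatibility with the half-braidings says that $\mu_{d,N}(\id_d\otimes g)=\id_d\otimes g$. Since $\mu_{d,N}$ is $B$-linear and natural, the submodule $M\subset N$ generated by the image of $g$ is a nonzero object of $\cM(B,\varphi)$.

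The module category $\cE_B$ is indecomposable. We may therefore replace $B$ by the internal endomorphism algebra of $M$ and assume that $M=B$. Then $\theta'_d=\mu_{d,B}=\id$ is a bimodule map $I_B^-(d)\to I_B^+(d)$. Comparing the left actions gives $c_{B,d}=c_{d,B}^{-1}$. Hence $B\in\cD'$ and $\varphi=\varphi_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Proposition~\ref{prop:picard}, for $\cD=\cA$ and for $\cD=\cC$, gives
\[
\AutLR(\cE)\cong\Pic(\cC),\qquad\Aut(\cE;\cC)\cong\Pic(\cA).
\]
Restricting a marking from $\cC$ to $\cA$ corresponds to the map $j\colon\Pic(\cA)\to\Pic(\cC)$ induced by the inclusion. A class lies in $\ker r$ exactly when its marking extends to $\cC$, so $\ker r$ is the image of $j$. The map $r$ sends $[B]$ to the pair $[\partial_B,\varphi_B]$ formed inside $\cC$. Neither description involves $\cE$.

The equivalence classes of minimal nondegenerate extensions $\iota\colon\cC\to\cE$ form a torsor over $\Mext(\cA)$~\cite[Thm.~5.4]{LKW}; unitarity is not needed for this~\cite[Rem.~3.1]{JF}. An element $\mathcal P$ acts by condensing the canonical \'etale algebra of $\cA\boxtimes\cA$ in $\cE\boxtimes\mathcal P$. Precomposing $\iota$ with an LR autoequivalence $F$ of $\cC$ leaves this algebra unchanged up to isomorphism, so precomposition commutes with the action. It is therefore translation by an element $\delta(F)\in\Mext(\cA)$, and $\delta$ is a homomorphism. We have $\delta(F)=0$ exactly when $F$ is isomorphic to the restriction of a braided autoequivalence of $\cE$. Transporting the marking of $F$ along this isomorphism gives an LR lift.
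\end{proof}

\begin{remark}\label{rem:delta}
Precomposition does not change the Witt class of $\cE$, so $\delta(F)$ is Witt trivial. Since $\Mext(\sVec)$ embeds in the Witt group, $\delta=0$ for $\cA=\sVec$. This is the argument of~\cite[\S3]{JF} and~\cite[Rem.~6.2]{LT}.

In general $\delta\ne0$. Let $\cE$ be the $\Z/4$ toric code, with quadratic form $q(ae+bm)=i^{ab}$, and let $\cA=\langle2e\rangle$, so that $\cC=\langle e,2m\rangle$. The isometry $e\mapsto e$, $2m\mapsto2m+2e$ defines an LR autoequivalence of $\cC$. A lift would send $m$ to $ae+bm$ with $a$ and $b$ odd, and so would not preserve $q$.
\end{remark}

\section{The vortex sector of a symmetry}\label{sec:vortex}

In this section, $\cC$ is slightly degenerate and $\cE$ is a minimal nondegenerate extension. A simple object $X$ has monodromy $(-1)^{p(X)}$ with $\psi$. This gives a grading $\cE=\cC\oplus\cV$, and the simple objects of $\cV$ are the \emph{vortices}. Let $R$ be the set of orbits of $-\otimes\psi$ on the isomorphism classes of vortices.

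We use the following description of fermion attachment~\cite[Prop.~5.2 and Eq.~(5.4)]{LT}. It is the class of a pair $(\alpha,\id_\psi)$, where $\alpha$ is the identity on $\cC$ and $-\otimes\psi$ on $\cV$, and its tensor structure satisfies $J^\alpha_{X,\psi}=-\id$ for $X\in\cV$.

For an object $X$ of a braided fusion category, put
\[
\tau(X)=\mathrm{ev}_X\circ c_{X,X^*}\circ\mathrm{coev}_X\in\CC.
\]
This scalar is preserved by braided tensor functors. It is nonzero for simple $X$, since $\one$ then occurs exactly once in $X^*\otimes X$. For $W\in\langle\psi\rangle$ and $X\in\cC$, we have
\begin{equation}\label{eq:tau}
\tau(W\otimes X)=\sdim(W)\,\tau(X),
\end{equation}
where $\sdim$ is the superdimension, because $\otimes\colon\sVec\boxtimes\cC\to\cC$ is a braided tensor functor. The case $F=\Id$ of the next lemma is proved in this way in~\cite{JFR}; see also~\cite[\S3]{JF}.

\begin{lemma}\label{lem:noflip}
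If $F$ is a braided autoequivalence of $\cC$ and $b$ is simple, then $F(b)\not\cong b\otimes\psi$.
\end{lemma}

\begin{proof}
We have $\tau(F(b))=\tau(b)\ne0$, whereas $\tau(b\otimes\psi)=-\tau(b)$.
\end{proof}

The next proof adapts the $S$-matrix argument by which symmetry defects are counted in~\cite{BBCW}. For $F=\Id$ and super-modular $\cC$, the count is known~\cite{BGN}.

\begin{proposition}\label{prop:fixed}
Let $F$ be a braided autoequivalence of $\cE$ with $F(\psi)\cong\psi$. The number of points of $R$ fixed by $F$ is half the number of simple objects of $\cC$ fixed by $F$. In particular, it is positive.
\end{proposition}

\begin{proof}
For simple $X$ and $Y$, choose morphisms
\[
\one\xrightarrow{\,i\,}X^*\otimes X\xrightarrow{\,k\,}\one,\qquad
\one\xrightarrow{\,i'\,}Y\otimes Y^*\xrightarrow{\,k'\,}\one
\]
with $ki=k'i'=\id_\one$. The scalar
\[
s_{X,Y}=(k\otimes k')(\id_{X^*}\otimes c_{Y,X}c_{X,Y}\otimes\id_{Y^*})(i\otimes i')
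\]
does not depend on these choices. The matrix $S=(s_{X,Y})$ is the normalized $S$-matrix of~\cite[\S2.8]{DGNO}. It requires no pivotal structure, and it is invertible because $\cE$ is nondegenerate~\cite[Prop.~3.7]{DGNO}.

Since $F$ is braided, $s_{F(X),F(Y)}=s_{X,Y}$. The monodromy of $\psi\otimes X$ with $Y$ is $(-1)^{p(Y)}\id_\psi\otimes c_{Y,X}c_{X,Y}$, and similarly in the second variable. Hence
\[
s_{\psi\otimes X,Y}=(-1)^{p(Y)}s_{X,Y},\qquad s_{X,Y\otimes\psi}=(-1)^{p(X)}s_{X,Y}.
\]
On the vector space with basis $\Irr(\cE)$, define $T[X]=[X\otimes\psi]$ and $D[X]=(-1)^{p(X)}[X]$. Then $TS=SD$ and $ST=DS$, and $F$ commutes with $S$, $T$ and $D$. So $S$ restricts to an $F$-equivariant isomorphism of joint eigenspaces
\[
\{D=1,\ T=-1\}\longrightarrow\{D=-1,\ T=1\}.
\]
The target is the permutation representation on $R$. The source has a basis consisting of one vector $[b]-[b\otimes\psi]$ for each $\psi$-orbit in $\Irr(\cC)$. By Lemma~\ref{lem:noflip}, all these orbits have two elements, and $F$ sends no basis vector to its negative. Comparing the traces of $F$ gives the count. It is positive because $F$ fixes $\one$.
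\end{proof}

Fermion attachment is known to act by $-1$ on the states of the torus with periodic spin structure~\cite[\S VI]{BB}. We need the following combinatorial form of this sign.

\begin{lemma}\label{lem:cover}
There is an $\AutLR(\cE)$-set $\widetilde R$ with an equivariant two-to-one map onto $R$, such that $[\alpha_\psi]$ exchanges the two points of each fibre.
\end{lemma}

\begin{proof}
Over an orbit with two elements, take the two vortices themselves. For the other orbits, fix an isomorphism $e\colon\psi\otimes\psi\to\one$. Over an orbit $\{X\}$, take the isomorphism classes of pairs $(X,u)$, where $u\colon X\otimes\psi\to X$ satisfies
\begin{equation}\label{eq:u}
u\,(u\otimes\id_\psi)=\id_X\otimes e.
\end{equation}
By Schur's lemma there are exactly two solutions $\pm u$. They give non-isomorphic pairs, since the automorphisms of $X$ are scalars.

An LR pair $(F,\varphi)$ sends $(X,u)$ to $\bigl(F(X),F(u)J^F_{X,\psi}(\id\otimes\varphi_\psi^{-1})\bigr)$. This pair satisfies~\eqref{eq:u} because $\varphi$ is monoidal. The construction respects composition and isomorphisms of LR pairs, so it defines an action.

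Fermion attachment exchanges the two vortices in an orbit of the first kind. It sends $(X,u)$ to $(X\otimes\psi,-u\otimes\id_\psi)$, and $u$ is an isomorphism from this pair to $(X,-u)$.
\end{proof}

In particular, $[\alpha_\psi]$ is a nontrivial element of $\ker r$. By Theorem~\ref{thm:general}(1),
\begin{equation}\label{eq:clifford}
[\alpha_\psi]=j[\Cl_\psi].
\end{equation}

\begin{corollary}\label{cor:cyclic}
The sequence~\eqref{eq:LT} splits over every subgroup of $\AutLR(\cC)$ that fixes a point of $R$. It splits over every cyclic subgroup, and $[\alpha_\psi]$ is not a square.
\end{corollary}

\begin{proof}
Since $[\alpha_\psi]$ acts trivially on $R$, the group $\AutLR(\cC)$ acts on $R$. If a subgroup fixes a point, its preimage in $\AutLR(\cE)$ acts on the corresponding fibre of $\widetilde R$. This gives a homomorphism from the preimage to $\{\pm1\}$ that sends $[\alpha_\psi]$ to $-1$, and its kernel is a complement to $\ker r$. Cyclic subgroups have fixed points by Proposition~\ref{prop:fixed}. Finally, every $g\in\AutLR(\cE)$ preserves some fibre of $\widetilde R$. So $g^2$ fixes a point of $\widetilde R$, whereas $[\alpha_\psi]$ fixes none.
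\end{proof}

\section{Fermion attachment as a transvection}\label{sec:transvection}

Put $\cE_n=\cT^{\boxtimes n}\boxtimes\cI$, and write $\Irr(\cI)=\{\one,f,\sigma\}$. Let $\psi$ be the fermion of the first toric code. Its centralizer is $\cC_n$, so $\cE_n$ is a minimal nondegenerate extension of $\cC_n$.

The invertible objects of $\cE_n$ form the group $\FF_2^{2n+1}$, and each has self-braiding $\pm1$. Monodromy is an alternating form with radical $\{\one,f\}$. Hence $V=\Inv(\cE_n)/\{\one,f\}$ is a symplectic space of dimension $2n$ over $\FF_2$. Each coset $v\in V$ contains exactly one fermion. We write $T_v(x)=x+\langle x,v\rangle v$ for the transvection along $v$, and we also write $\psi$ for the image of $\psi$ in $V$. Symplectic groups over $\FF_2$ arise in a related way for fermionic orbifolds in~\cite[\S3.2]{GK}.

\begin{proposition}\label{prop:symplectic}
The action on $V$ identifies the group of braided autoequivalences of $\cE_n$ with $\Symp(V)$. It identifies $\AutLR(\cE_n)$ with the stabilizer $\Symp(V)_\psi$, and $[\alpha_\psi]$ with $T_\psi$.
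\end{proposition}

\begin{proof}
The category $\cE_n$ is a minimal nondegenerate extension of the centralizer of any of its fermions, so every fermion can be attached. Attaching the fermion in the coset $v$ acts on $V$ by $T_v$. Transvections generate $\Symp(V)$, so the map to $\Symp(V)$ is surjective.

Suppose that $F$ acts trivially on $V$. Since it preserves self-braidings, it fixes every invertible object. A braided autoequivalence of a pointed category is determined up to isomorphism by its action on objects~\cite[\S8.4]{EGNO}. So $F$ is trivial on the pointed subcategory $\langle f\rangle'$. By Proposition~\ref{prop:picard}, $F\cong\partial_B$ with $B=\one$ or $B=\Cl_f$. But $\Cl_f\cong\sigma\otimes\sigma^*$ is Morita trivial in $\cE_n$. Hence $F\cong\Id$.

An autoequivalence fixes the object $\psi$ exactly when it fixes the coset of $\psi$, and it then has two markings, which differ by a sign~\cite[Lem.~3.3]{LT}. Monodromy with a nontrivial boson of the first toric code is a monoidal automorphism of $\Id_{\cE_n}$ that equals $-1$ at $\psi$. So the two markings define the same LR class.
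\end{proof}

\begin{lemma}\label{lem:embed}
Let $z$ be a central involution of a finite group $\Gamma$, and suppose that $z$ is not a square. For some $n$, there is an injective homomorphism $\Gamma\to\AutLR(\cE_n)$ with $z\mapsto[\alpha_\psi]$, such that every element outside $\langle z\rangle$ moves an invertible object of $\cC_n$.
\end{lemma}

\begin{proof}
Multiplication by $z$ permutes the subsets $\{g,g^{-1}\}$ of $\Gamma$. It fixes none of them, because $zg=g^{-1}$ would imply $g^2=z$. So there is a function $\epsilon\colon\Gamma\to\FF_2$ with
\[
\epsilon(1)=0,\qquad\epsilon(g^{-1})=\epsilon(g),\qquad\epsilon(zg)=\epsilon(g)+1.
\]
The formula $\langle g,h\rangle=\epsilon(g^{-1}h)$ defines an alternating form on $\FF_2[\Gamma]$, invariant under left multiplication. Let $V_1$ be the quotient by its radical. For all $g,h\in\Gamma$ we have $\langle g+zg,h\rangle=1$. Hence the elements $g+zg$ all have the same image $v\in V_1$, and $v$ is nonzero and fixed by $\Gamma$. In $V_1$ we have
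\[
zg=g+v=g+\langle g,v\rangle v\qquad(g\in\Gamma),
\]
so $z$ acts by $T_v$.

Let $U=\FF_2[\Gamma/\langle z\rangle]$, and give $V_2=U\oplus U^*$ its standard symplectic form. The group $\Gamma/\langle z\rangle$ acts faithfully on $V_2$. Therefore $\Gamma$ acts faithfully on the orthogonal sum $V_1\oplus V_2$, with $z$ acting by $T_v$. Symplectic groups are transitive on nonzero vectors, so for suitable $n$ there is an isometry $V_1\oplus V_2\to V$ sending $v$ to $\psi$. Proposition~\ref{prop:symplectic} now gives the homomorphism. The last assertion holds because $V_2\subset v^\perp$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
(1) Independence of $\cE$ follows from Theorem~\ref{thm:general}(1). The other assertions follow from Corollary~\ref{cor:cyclic}.

(2) Clearly (iv) implies (i), and (i) implies (ii) by Corollary~\ref{cor:cyclic}. Assume (ii), and let $\Gamma$ be the central extension of $G$ by $\langle z\rangle\cong\Z/2$ with class $x$. A square root of $z$ would generate a nonsplit extension of a subgroup of order two, so $z$ is not a square. The embedding of Lemma~\ref{lem:embed} induces an injective homomorphism $\rho\colon G\to\AutLR(\cC_n)$ and is a morphism of central extensions over $\rho$. Hence $x=\rho^*o(\cC_n)$, which is (iv).

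The ring $H^*(\Z/2;\Z/2)$ is polynomial, so (iii) implies (ii). Conversely, assume (ii). On an elementary abelian $2$-group, a class of degree two is a quadratic form, and its values are its restrictions to the subgroups of order two. So $x$ vanishes on every elementary abelian $2$-subgroup of $G$. By Quillen's theorem~\cite{QV}, a class with this property is nilpotent.

(3) For $n\ge3$, choose an isotropic subspace $L\subset V$ of dimension three containing $\psi$. The transvections along the vectors of $L$ commute, and their product sends $x$ to $x+\sum_{w\in L}\langle x,w\rangle w$. The vectors $w\in L$ with $\langle x,w\rangle=1$ form either the empty set or an affine plane, so they sum to zero. Hence the product is the identity, that is,
\[
T_\psi=\prod_{w\in L\setminus\{0,\psi\}}T_w.
\]
By Witt's theorem, the six factors are conjugate in $\Symp(V)_\psi$. Every homomorphism $\Symp(V)_\psi\to\{\pm1\}$ is therefore trivial on $T_\psi$. By Proposition~\ref{prop:symplectic}, \eqref{eq:LT} does not split.
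\end{proof}

We next give conditions under which the whole sequence splits. The second uses a variant of the dimension invariant of invertible bimodule categories from~\cite{ENO}.

\begin{proposition}\label{prop:split}
Let $\cC$ be slightly degenerate. The sequence~\eqref{eq:LT} splits in each of the following cases.
\begin{enumerate}
\item The rank of $\cC$ is not divisible by four.
\item The field $\mathbb K$ generated by the Frobenius--Perron dimensions of the objects of $\cC$ does not contain $\sqrt2$.
\item The group $G=\AutLR(\cC)$ is nonabelian simple and is not isomorphic to any $\Symp_{2k}(\FF_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:fixed} for $F=\Id$, the set $R$ has odd cardinality. So the sign of the permutation of $\widetilde R$ is a homomorphism that sends $[\alpha_\psi]$ to $-1$.

(2) Morita trivial algebras have dimension $\FPdim(X)^2$. Hence $\FPdim$ induces a homomorphism from $\Pic(\cC)$ to the $\FF_2$-vector space $\mathbb K^\times/(\mathbb K^\times)^2$. It sends $[\Cl_\psi]$ to the class of $2$, which is nontrivial. Compose it with a linear functional that is nonzero on this class, and use~\eqref{eq:clifford}.

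(3) Let $A$ be the Sylow $2$-subgroup of $\Inv(\cC)$, and let $A[2]$ be its $2$-torsion. Let $A^+$ be the kernel of the homomorphism $A[2]\to\{\pm1\}$, $a\mapsto c_{a,a}^2$. Monodromy is an alternating form on $E=A^+/\{\one,\psi\}$, and each coset contains exactly one fermion. Attaching these fermions induces all transvections of $E/E^\perp$, so $G$ surjects onto $\Symp(E/E^\perp)$. By hypothesis, the form must vanish. Thus the fermions $f\in\cC$ centralize each other, and the classes $[\Cl_f]$ commute. By~\eqref{eq:conj}, they generate an abelian normal subgroup of $\Pic(\cC)$. Each of them is therefore $1$ or $[\Cl_\psi]$.

Suppose that $f_1$ and $f_2$ are fermions with independent images in $E$, and put $f_3=f_1\otimes f_2\otimes\psi$. Then one of the algebras $\Cl_{f_i}\otimes\Cl_\psi$, or else $\Cl_{f_1}\otimes\Cl_{f_2}\otimes\Cl_{f_3}$, is Morita trivial. This algebra contains $\psi$, and it contains $\one$ once. So it has the form $X\otimes X^*$ with $X$ simple and $\psi\otimes X\cong X$, contrary to Lemma~\ref{lem:noflip}. Hence $\dim E\le1$.

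All quotients of the $G$-stable chain $\{\one\}\subset\{\one,\psi\}\subset A^+\subset A[2]$ now have order at most two. So the elements of odd order in $G$ act trivially on $A[2]$, and hence on $A$. They generate $G$, so $G$ acts trivially on $A$.

Let $U$ be the Sylow $2$-subgroup of the group of monoidal automorphisms of $\Id_\cC$. The class $[\Id_\cC,-\id_\psi]$ is central in $G$, hence trivial. So $U_0=\{\chi\in U:\chi_\psi=\id\}$ has index two in $U$. For $\chi\in U$, apply the proof of Proposition~\ref{prop:picard} with $\cD=\cC$, $B=\one$ and $\varphi=\chi^{-1}$. It shows that the objects of $\cE$ whose monodromy with $\cC$ is given by $\chi$ form an invertible module category over $\langle\psi\rangle$. Its simple objects therefore form a single $\psi$-orbit $O_\chi$.

If $\chi\in U_0$ and $X\in O_\chi$, then $X\in\cC$ and $X\otimes X^*\in\langle\psi\rangle$, so $X$ is invertible by Lemma~\ref{lem:noflip}. Some $2$-power of $X$ is transparent, so $X\in A$. Hence $G$ acts trivially on $U_0$. Considering elements of odd order again, it acts trivially on $U$. For $\chi\notin U_0$, the orbit $O_\chi$ is then a point of $R$ fixed by $G$, and Corollary~\ref{cor:cyclic} applies.
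\end{proof}

\begin{remark}\label{rem:M22}
In the double cover $2.M_{22}$ of the Mathieu group, the involutions of $M_{22}$ lift to involutions~\cite{ATLAS}. So this nonsplit extension embeds in~\eqref{eq:LT} for some $\cC_n$. By Proposition~\ref{prop:split}(3), it is not isomorphic to~\eqref{eq:LT} for any $\cC$. The embeddings in our theorems therefore cannot be improved to isomorphisms.
\end{remark}

\section{Arbitrary M\"uger centers}\label{sec:general}

Throughout this section, $\cA=\Rep(H,t)$.

\subsection{The constraints}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
For an algebra $B\in\cA$ and an LR pair $(F,\varphi)$, the marking gives an algebra isomorphism $F(B)\cong B$. So (a) follows from~\eqref{eq:conj}.

If $t=1$, every class is strictly even and there is nothing more to prove. Let $t\ne1$. De-equivariantization by $\Rep(H/\langle t\rangle)$ gives a braided tensor functor $\Phi\colon\cC\to\overline\cC$ to a slightly degenerate category, which restricts to the fibre functor $\cA\to\sVec$~\cite[\S4]{DGNO}. The category $\overline\cC$ has a minimal nondegenerate extension~\cite{JFR}. By Corollary~\ref{cor:cyclic} and~\eqref{eq:clifford}, $[\Cl_\psi]$ is not a square in $\Pic(\overline\cC)$. The homomorphism $\Pic(\cC)\to\Pic(\overline\cC)$ sends the image of every odd class to $[\Cl_\psi]$. This proves (c).

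Since the identity is a square, every class in $\ker j$ is even. Represent such a class by $B=\End(W)$ with $W$ irreducible. Then $B\cong X\otimes X^*$ for some $X\in\cC$, and $X$ is simple because $\Hom(\one,B)=\CC$. Regard $W$ as a super vector space, graded by the operator of $t$, rescaled so that its square is the identity. In $\overline\cC$, both $\Phi(X)$ and $W$ are Morita equivalences between $\Phi(B)$ and $\one$. Hence $\Phi(X)\cong W\otimes a$ for an invertible object $a$. By~\eqref{eq:tau},
\[
0\ne\tau(X)=\tau(\Phi(X))=\sdim(W)\,\tau(a).
\]
An operator of $H$ that anticommutes with that of $t$ would exchange the even and odd parts of $W$, forcing $\sdim(W)=0$. This proves (b).
\end{proof}

\subsection{The realization}

For a finite group $K$, put $\cS_K=\Rep(K)\boxtimes\sVec$, and let $P(K)$ be the abelian group of even classes in $\Pic(\cS_K)$. Then $P$ is a contravariant functor, and
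\[
\Pic(\cS_K)=P(K)\times\langle[\Cl_\psi]\rangle.
\]
By~\eqref{eq:even} and the K\"unneth formula, there is a natural bijection of sets
\begin{equation}\label{eq:kunneth}
P(K)\longrightarrow H^2(K;\CC^\times)\times\Hom(K,\{\pm1\}).
\end{equation}
Its second component is the commutator with the parity operator. A group $G$ acts on functions on $G$ by $(g\phi)(x)=\phi(g^{-1}x)$.

\begin{lemma}\label{lem:free}
Let $K$ and $G$ be finite groups. There are a finite group $L$ with a $G$-action, a $G$-invariant split surjection $\pi\colon L\to K$, and a $G$-equivariant homomorphism
\[
s\colon\Fun(G,P(K))\longrightarrow P(L)
\]
that sends the constant function with value $y$ to $\pi^*y$. Here $g\in G$ acts on $P(L)$ by $(g^{-1})^*$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the free product of copies of $K$ indexed by $x\in G$, with inclusions $i_x$. Let $G$ act by $g\circ i_x=i_{gx}$, and define $\pi\colon\Lambda\to K$ by $\pi i_x=\id$. Consider the finite quotients $L$ of $\Lambda$ by $G$-stable normal subgroups contained in $\ker\pi$. Every homomorphism from $\Lambda$ to a finite group factors through one of them. The maps $i_x^*$ define a $G$-equivariant homomorphism
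\begin{equation}\label{eq:limit}
\varinjlim_LP(L)\longrightarrow\Fun(G,P(K)),
\end{equation}
which sends $\pi^*y$ to the constant function $y$.

We claim that~\eqref{eq:limit} is bijective. This can be checked on the two factors of~\eqref{eq:kunneth}, and it is clear for the second. For the first it is an instance of the goodness of virtually free groups in the sense of Serre. We give a direct argument.

Write $C_k$ for the group of $k$th roots of unity. If $k=|K|$, each class in $H^2(K;\CC^\times)$ has a cocycle with values in $C_k$. Its twisted regular representation is a homomorphism from $K$ to the finite subgroup $(C_k\wr S_k)/C_k$ of $\mathrm{PGL}_k(\CC)$. A family of classes indexed by $G$ thus gives a projective representation of $\Lambda$ with finite image, whose cocycle restricts to the given classes. This proves surjectivity.

For injectivity, let $\omega\in H^2(L;\CC^\times)$ satisfy $i_x^*\omega=0$ for all $x$. A cocycle for $\omega$ and the trivializing cochains can be chosen with values in roots of unity. So for some $k$, the class $\omega$ comes from a central extension $L'$ of $L$ by $C_k$ to which every $i_x$ lifts. Then $\Lambda\to L$ lifts to the finite group $L'$, and $\omega$ vanishes in the limit. This proves the claim.

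The target of~\eqref{eq:limit} is finite, so the inverse map factors, as a map of sets, through some $P(L)$. Multiplicativity, equivariance and the condition on constants are finitely many identities that hold in the limit. They therefore hold after enlarging $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(3)]
Let $Q$ and $N$ be the kernel and the image of $\kappa$, and put $G=\Gamma/N$.

\emph{Step 1: the kernel.} By (b) and Section~\ref{subsec:symmetric}, we may regard $Q$ as a subgroup of $H^2(H;\CC^\times)$. The group of coboundaries is divisible, so $Q$ lifts to a group of cocycles. This lift defines a central extension $K$ of $H$ by $\Hom(Q,\CC^\times)$ whose transgression has image $Q$. By the inflation-restriction sequence, the kernel of $H^2(H;\CC^\times)\to H^2(K;\CC^\times)$ is $Q$.

The surjection $K\times\Z/2\to H$, $(k,a)\mapsto\bar k\,t^a$, gives an embedding $\cA\subset\cS_K$. Under it, odd classes remain odd. An even class is sent, in the coordinates~\eqref{eq:kunneth}, to its inflation and its commutator with $t$. Since the classes in $Q$ are strictly even, the kernel of $\Pic(\cA)\to\Pic(\cS_K)$ is exactly $Q$. We obtain an injective homomorphism
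\[
N\longrightarrow\Pic(\cS_K),\qquad x\longmapsto x_0\,[\Cl_\psi]^{|x|},\qquad x_0\in P(K),\quad|x|\in\Z/2.
\]

\emph{Step 2: the odd part.} By (a), we can form
\[
\Gamma'=(\Gamma\times\Z/2)/\{(x,|x|):x\in N\}.
\]
Let $z\in\Gamma'$ be the image of the generator of $\Z/2$. It is a central involution, and $\Gamma'/\langle z\rangle=G$. If $z$ were a square, some $x\in N$ with $|x|=1$ would be a square in $\Gamma$, contrary to (c). So Lemma~\ref{lem:embed} gives a homomorphism
\[
\rho'\colon\Gamma\longrightarrow\Gamma'\longrightarrow\Aut(\cE_n;\langle\psi\rangle).
\]
It sends $x\in N$ to $[\alpha_\psi]^{|x|}$, and every element outside $N$ moves an object of $\cC_n$.

\emph{Step 3: the categories.} Choose $L$, $\pi$ and $s$ as in Lemma~\ref{lem:free}, and put
\[
\cE=\cZ(\Rep(L))\boxtimes\cE_n\ \supset\ \Rep(L)\boxtimes\langle\psi\rangle=\cS_L\ \supset\ \cS_K\ \supset\ \cA.
\]
Let $\cC=\cA'$. The category $\cE$ is unitary and nondegenerate, and $\cC'=\cA\subset\cC$. So $\cC$ has M\"uger center $\cA$, and $\cE$ is a minimal nondegenerate extension of it. Since $\cS_L$ is symmetric, it lies in $\cC$, and we have a homomorphism
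\[
J\colon\Pic(\cS_L)\longrightarrow\Pic(\cC)\cong\AutLR(\cE).
\]

This homomorphism is injective. Indeed, $\cT=\cZ(\sVec)$, so $\cE=\cZ(\cS_L)\boxtimes\cE_{n-1}$. If $J[B]=1$, then $\partial_B$ is trivial on the first factor. By Fact~\ref{fact:ENO}, $B\cong X\otimes X^*$ in $\cZ(\cS_L)$. Applying the forgetful tensor functor to $\cS_L$ gives $[B]=1$.

The group $G$ acts on $\cZ(\Rep(L))$ through its action on $L$, and it acts identically on $\pi^*\Rep(K)$. The Deligne product of this action with $\rho'$ is marked on $\cS_K$, and hence on $\cA$. It defines a homomorphism $\rho\colon\Gamma\to\AutLR(\cE)$. By~\eqref{eq:conj} and~\eqref{eq:clifford},
\begin{equation}\label{eq:rho}
\rho(\gamma)J(y)\rho(\gamma)^{-1}=J(\gamma y),\qquad\rho(x)=J[\Cl_\psi]^{|x|}
\end{equation}
for $\gamma\in\Gamma$, $y\in P(L)$ and $x\in N$.

\emph{Step 4: the even part.} We use the Kaloujnine--Krasner construction. Choose a function $\lambda\colon\Gamma\to N$ with $\lambda(xg)=x\lambda(g)$ for $x\in N$ and $g\in\Gamma$. Define $w(\gamma)\in\Fun(G,P(K))$ by
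\[
w(\gamma)(gN)=\bigl(\lambda(g)\,\lambda(\gamma^{-1}g)^{-1}\bigr)_0.
\]
This is well defined because $N$ is central. We have $w(\gamma\gamma')=w(\gamma)\cdot\gamma w(\gamma')$, and $w(x)$ is the constant function $x_0$ for $x\in N$. By~\eqref{eq:rho} and the equivariance of $s$,
\[
\Theta(\gamma)=J\bigl(s(w(\gamma))\bigr)\,\rho(\gamma)
\]
is a homomorphism $\Gamma\to\AutLR(\cE)$. For $x\in N$ it gives
\begin{equation}\label{eq:theta}
\Theta(x)=J\bigl(\pi^*x_0\cdot[\Cl_\psi]^{|x|}\bigr).
\end{equation}
If $x=\kappa(y)$, the argument of $J$ is the image of $y$ in $\Pic(\cS_L)$. Hence $\Theta\kappa=j$.

It remains to show that $\Theta$ is injective. The subcategory $\cC_n\subset\cE$ centralizes $\cS_L$, so the image of $J$ fixes all its objects. By Step~2, $\ker\Theta\subset N$. On $N$, the map~\eqref{eq:theta} is a composite of three injective maps: the embedding of Step~1, inflation along the split surjection $\pi$, and $J$.
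\end{proof}

\section{Physical interpretation}\label{sec:physics}

By the Main Theorem, a single complex-linear symmetry class can always be carried through the gauging of fermion parity without changing its order. Time reversal behaves differently. In the semion-fermion theory it sends the semion $s$ to $s\otimes\psi$, and its lifting obstruction is nonzero~\cite{BB}. This is precisely the permutation that Lemma~\ref{lem:noflip} excludes for linear symmetries.

In the three examples of~\cite[\S8]{LT}, the whole sequence splits. The Laughlin state is pointed, so Proposition~\ref{prop:split}(2) applies. For the Ising extension of $\sVec$, Proposition~\ref{prop:split}(1) applies. The extension $SU(2)_6$ of $SO(3)_3$ has exactly one vortex that absorbs the fermion, so all symmetries fix it, and Corollary~\ref{cor:cyclic} applies.

A nonzero obstruction requires a group of symmetries with no common fixed vortex orbit, although each of its elements fixes one. This happens for a local fermion together with two toric codes and one Ising layer. The Ising layer supplies a fermion $f$ that turns every toric-code boson into an attachable fermion, while attaching $f$ itself is trivial. As a result all symplectic transvections become symmetries, and attachment of $\psi$ is a product of six conjugate ones.

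Our results concern homomorphisms into the groups of symmetry classes, which is the setting of~\eqref{eq:LT}. Promoting such a homomorphism to a categorical action is subject to a further obstruction in degree three, and we do not claim that this obstruction vanishes in our examples.

\end{document}
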